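\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Bp}{\mathbf{B}}
\newcommand{\Ep}{\mathbf{E}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[The exact $L^p$ range]{The exact $L^p$ range of the Bergman projection on domains covered by the polydisk}
\author{Claude}
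\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a bounded domain covered by the polydisk through an arbitrary proper holomorphic map, we give a condition on the Jacobian that is necessary and sufficient for the Bergman projection to be $L^p$-bounded. When the map is rational, the condition holds exactly for $2N/(N+1)<p<2N/(N-1)$, where $N$ is an integer read off from the rescaled limits of the Jacobian. We also treat coverings by the polydisk with an analytic set removed. The known sharp ranges for symmetrized polydisks, rational Hartogs triangles and monomial polyhedra are special cases.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain with Bergman space $A^2(\Omega)$ and Bergman kernel $K_\Omega$. Integration against $K_\Omega$ gives the Bergman projection $\Bp_\Omega$, and integration against $|K_\Omega|$ gives a positive operator $\Bp^+_\Omega$. The \emph{$p$ range} of $\Omega$ is the set of $p\in(1,\infty)$ for which $\Bp_\Omega$ is $L^p$-bounded. By interpolation and duality, it is an interval that is stable under passing to the conjugate exponent.

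On smooth strongly pseudoconvex domains the $p$ range is $(1,\infty)$ \cite{PS77}. On simply connected planar domains it depends on the regularity of the boundary \cite{LS04}, but always contains a neighborhood of $2$ \cite{Hed02}. In higher dimensions it can collapse to $\{2\}$ \cite{Zey13,EM17}. Chen, Krantz and Yuan \cite[Theorem 3.1]{CKY} proved that this does not happen when there is a rational proper holomorphic map $\Phi:\D^n\to\Omega$. The interval they obtain is in general smaller than the $p$ range.

Sharp results have since been found for particular families. Extending work of Edholm and McNeal \cite{EM17}, Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM} determined the $p$ range of the monomial polyhedra. On the symmetrized polydisk, Chen, Jin and Yuan \cite{CJY} proved boundedness for $\frac{2n}{n+1}<p<\frac{2n}{n-1}$, and Huo and Wick \cite{HW} proved that this is sharp. Quotients of the ball are studied in \cite{DM,CM}. These works rely on an explicit finite group and an explicit Jacobian.

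In this article we settle the problem for every proper holomorphic map $\Phi:\D^n\to\Omega$. The map need not be rational or regular at the boundary, and it need not be the quotient map of a group. We show that $\Bp_\Omega$ is $L^p$-bounded if and only if the hyperbolic local maximum of the Jacobian, raised to the power $2-p$, satisfies the $A_p^+$ condition in each variable (Theorem \ref{main}). It follows that the $p$ range is either $\{2\}$ or open, and that it is open exactly when the volumes of the images of hyperbolic polydisks are doubling (Corollary \ref{dichotomy}). We then solve the condition for all rational maps. \emph{The $p$ range is exactly
\begin{equation}\label{range}
\frac{2N}{N+1}<p<\frac{2N}{N-1}
\end{equation}
for an integer $N\ge1$, which is determined by the rescaled limits of the Jacobian} (Theorem \ref{exact}). For $N=1$ this means $1<p<\infty$. The same holds for algebraic maps, with $N$ a rational number.

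For sufficiency we follow \cite{CKY}, which builds on \cite{LS04}: we pull back by Bell's formula and apply a weighted inequality in one variable at a time. A division lemma lets us replace the Jacobian by its local maximum. Necessity is harder. As Huo and Wick point out in \cite{HW}, a bound on $\Omega$ gives a weighted bound on $\D^n$ only for a subspace of functions, on which there is cancellation. We control this cancellation by a lower bound for the pulled-back kernel that is uniform under all automorphisms of $\D^n$ (Proposition \ref{lower}).

In \S\ref{S:weights} we study the weights, and in \S\ref{S:cover} we prove the lower bound. The criterion is proved in \S\ref{S:main} and the range \eqref{range} in \S\ref{S:rational}. Symmetrized polydisks and other examples are treated in \S\ref{S:sym}. In \S\ref{S:hartogs} we allow an analytic set to be removed from $\D^n$, as is needed for Hartogs triangles.

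\section{Local Maxima and the Class $A_p^+$}\label{S:weights}

Throughout, $q$ is the exponent conjugate to $p$, and
\[
s=1-\frac2p=\frac2q-1 .
\]
We write $z=(z_1,z')$, and $\av{f}_E$ for the Lebesgue mean of $f$ over $E$. Let $\U$ be the upper half plane, and let $\Psi:\U^n\to\D^n$ act by $\zeta\mapsto(i-\zeta)/(i+\zeta)$ in each variable. For $x\in\R$ and $R>0$, put $T(x,R)=\{\zeta\in\U:|\zeta-x|<R\}$. A weight $\mu$ is in $A_p^+(\U)$ if
\[
[\mu]_p:=\sup_{x,R}\ \av{\mu}_{T(x,R)}\av{\mu^{-q/p}}_{T(x,R)}^{p/q}<\infty .
\]
The following theorem is from \cite{BB78}. See \cite{PR13} for the dependence on $[\mu]_p$.

\begin{theorem}[B\'ekoll\'e--Bonami]\label{BB}
If $\mu\in A_p^+(\U)$, then $\Bp_\U^+$ is bounded on $L^p(\U,\mu)$, with a bound depending only on $p$ and $[\mu]_p$.
\end{theorem}

Such bounds are conformally invariant. For a conformal map $\chi$, the map $f\mapsto|\chi'|\,f\circ\chi$ intertwines the positive operators and is an isometry from $L^p(\mu)$ onto $L^p(|\chi'|^{2-p}\mu\circ\chi)$.

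Let $\varrho(\zeta,t)=|\zeta-t|/|1-\bar t\zeta|$ on $\D$, and transfer $\varrho$ to $\U$ conformally. In $\D^n$ or $\U^n$, put $\Delta(a,r)=\{z:\varrho(z_j,a_j)<r\text{ for all }j\}$.

\begin{definition}
Let $F\not\equiv0$ be holomorphic on $\D^n$ or $\U^n$. Its \emph{local maximum} is the positive continuous function
\[
F^*(a)=\sup_{\Delta(a,1/2)}|F| .
\]
We call $F$ \emph{doubling} if $\sup_{\Delta(a,4/5)}|F|\le CF^*(a)$ with $C$ independent of $a$.
\end{definition}

The set $\Delta(a,4/5)$ is the union of the $\Delta(b,1/2)$ with $b\in\Delta(a,1/2)$. So $F$ is doubling if and only if $F^*\lesssim F^*(a)$ on $\Delta(a,1/2)$. By chaining, one then has $F^*\approx F^*(a)$ on $\Delta(a,r)$ for each fixed $r<1$.

If $\varphi$ is a biholomorphism between any two of the domains $\D^n$, $\U^n$, put $F_\varphi=J_\C\varphi\cdot F\circ\varphi$. The map $\varphi$ permutes the variables and applies a M\"obius map to each. Hence, with constants depending only on $n$,
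\begin{equation}\label{covariance}
F_\varphi^*\approx|J_\C\varphi|\cdot F^*\circ\varphi .
\end{equation}
In particular, if $F$ is doubling, then so are all the $F_\varphi$, uniformly.

\begin{lemma}\label{division}
Let $0<r_1<r_2<1$, and let $v,g\ge0$ have plurisubharmonic logarithms on $\Delta(a,r_2)$. If $0<\sup_{\Delta(a,r_2)}v\le A\sup_{\Delta(a,r_1)}v$, then
\[
\sup_{\Delta(a,r_1)}v\cdot\sup_{\Delta(a,r_1)}g\le C(n,r_1,r_2,A)\av{vg}_{\Delta(a,r_2)} .
\]
\end{lemma}

\begin{proof}
We may assume that $a=0\in\D^n$ and $\sup_{r_2\D^n}v=1$. Let $\mathcal P$ be the Poisson integral over the torus $|z_j|=(r_1+r_2)/2$, and let $M$ be the supremum of $vg$ on that torus. The sub-mean value inequality gives $M\lesssim\av{vg}_{r_2\D^n}$. Since $-\log v\ge0$, Harnack's inequality gives, for $z,b\in r_1\D^n$,
\[
\log g(z)-\log M\le\mathcal P[-\log v](z)\le C\,\mathcal P[-\log v](b)\le-C\log v(b).
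\]
Now choose $b$ with $v(b)\ge1/(2A)$.
\end{proof}

Unless other radii are named, we use this lemma with $r_1=1/2$ and $r_2=4/5$.

\begin{proposition}\label{weights}
Let $F\not\equiv0$ be holomorphic on $\D^n$, let $Q=F_\Psi$, and let $p>2$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item In each variable, $(Q^*)^{2-p}\in A_p^+(\U)$, uniformly in the other variables.
\item For $r=p$ and $r=q$, uniformly in $\varphi\in\Aut(\D^n)$,
\[
\int_\D F_\varphi^*(\zeta,0)^{2-r}\rmd A(\zeta)\lesssim F_\varphi^*(0)^{2-r}.
\]
\item For $r=p$ and $r=q$, uniformly in $x$, $R$ and $a'$,
\[
\av{Q^*(\cdot,a')^{2-r}}_{T(x,R)}\lesssim Q^*(x+iR,a')^{2-r},
\]
and the same holds in the other variables.
\end{enumerate}
The set of $p>2$ for which these conditions hold is open. It is nonempty if and only if $F$ is doubling.
\end{proposition}

\begin{proof}
Since $-(2-p)q/p=2-q$, (c) implies (a).

Assume (a), and put $W=F_\varphi^*(\cdot,0)$. By Theorem \ref{BB} and \eqref{covariance}, $\Bp^+_\D$ is bounded on $L^p(\D,W^{2-p})$ uniformly in $\varphi$. Its kernel is at least $1/(4\pi)$. Therefore the numbers $I_r=(\int_\D W^{2-r}\rmd A)^{1/r}$ satisfy $I_pI_q\lesssim1$. Let
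\[
M(t)=\max\{|F_\varphi(z)|:|z_1|\le t,\ |z_j|\le1/2\text{ for }j\ge2\}.
\]
Then $W\le M(4/5)$ on $\frac12\D$, and $W\ge M(9/10)$ on a disk $\Delta(z_1,1/2)$ with $|z_1|\le9/10$. Thus
\[
I_p\gtrsim M(4/5)^{-s},\qquad I_q\gtrsim M(9/10)^{s}.
\]
It follows that $M(9/10)\lesssim M(4/5)$. Since $\log M$ is convex in $\log t$, we get $M(4/5)\lesssim M(1/2)=W(0)$. Hence $I_p\lesssim1/I_q\lesssim W(0)^{-s}$ and $I_q\lesssim1/I_p\lesssim W(0)^s$, which is (b). We have also shown that $W\lesssim W(0)$ on $\frac12\D$ for all $\varphi$. Changing one coordinate at a time, we conclude that $F$ is doubling.

To deduce (c) from (b), choose $\varphi$ so that $\chi=\Psi^{-1}\circ\varphi$ acts coordinatewise and $\chi(0)=(x+iR,a')$. Then $F_\varphi=Q_\chi$, and $|\chi_1'|\approx R$ at $0$ and on $\chi_1^{-1}(T(x,R))$. Now use \eqref{covariance} and change variables.

If $F$ is doubling, chaining gives $(1-|\zeta|)^L\lesssim W(\zeta)/W(0)\lesssim(1-|\zeta|)^{-L}$ with $L$ independent of $\varphi$. So (b) holds for $p$ near $2$.

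Openness is the usual self-improvement of slowly varying weights (compare \cite{APR19}). Assume (c), and put $\mu=Q^*(\cdot,a')^{2-r}$. By (c) and doubling, each square $I\times(0,|I|)$ has at least a fixed fraction $c>0$ of its $\mu$-mass in its upper half. Apply this to the dyadic subsquares of $(x-R,x+R)\times(0,2R)$ that rest on $\R$. The layer between the heights $2^{-k}R$ and $2^{1-k}R$ then carries at most the fraction $(1-c)^k$ of the mass. On this layer, $C^{-k-1}\le Q^*(\cdot,a')/Q^*(x+iR,a')\le C^{k+1}$. Summing over $k$, we see that (c) survives a small change of $r$.
\end{proof}

\section{Analysis of the Covering}\label{S:cover}

With \S\ref{S:hartogs} in mind, let $Z\subsetneq\D^n$ be a closed analytic subset, possibly empty. Let $\Phi:\D^n\setminus Z\to\Omega$ be a proper holomorphic map onto a bounded domain in $\C^n$. Being bounded, $\Phi$ extends holomorphically to $\D^n$. Put $J=J_\C\Phi$.

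Let $X$ be the preimage of the set of regular values. It is the complement of a proper analytic subset of $\D^n\setminus Z$, and $\Phi|_X$ is an unramified covering of finite order $m$ \cite[Chapter 15]{Rud80}. So $X$ is connected and has full measure. A holomorphic function on $X$ that is bounded near each point of $\D^n$ extends to $\D^n$.

For $z\in X$, let $\Gamma_z$ be the set of the $m$ germs at $z$ of $\Phi^{-1}\circ\Phi$. We call these germs $\gamma=(\gamma_1,\dots,\gamma_n)$ \emph{branches}. They continue along all paths in $X$, and they are closed under composition and inversion. Define
\[
\Ep f(z)=\sum_{\gamma\in\Gamma_z}J_\C\gamma(z)f(\gamma(z)),\qquad
K_\Phi(z,w)=J(z)K_\Omega(\Phi(z),\Phi(w))\overline{J(w)} .
\]
Write $K=K_{\D^n}$. Since $A^2(\D^n\setminus Z)=A^2(\D^n)$, Bell's formulas \cite{Bel81,Bel82} read
\begin{equation}\label{Bell}
\Bp_{\D^n}(J\cdot h\circ\Phi)=J\cdot(\Bp_\Omega h)\circ\Phi,\qquad K_\Phi(\cdot,w)=\Ep K(\cdot,w),
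\end{equation}
where $h\in L^2(\Omega)$. The function $K_\Phi/m$ is the reproducing kernel of the closed subspace
\[
H=\{J\cdot h\circ\Phi:h\in A^2(\Omega)\}\subset A^2(\D^n).
\]
In particular, it is defined on all of $\D^n\times\D^n$, and $K_\Phi(z,z)\le mK(z,z)$. Put
\[
\kappa(z)=\max\{|K_\Phi(z,w)|:|w_1|,\dots,|w_n|\le1/8\}.
\]
Then $\kappa$ is continuous, $\log\kappa$ is plurisubharmonic, and $\kappa(z)\lesssim K(z,z)^{1/2}$. Differentiating the second formula in \eqref{Bell} and using Cauchy's estimates, we get
\begin{equation}\label{test}
|\Ep f|\le C_\alpha\kappa\quad\text{if}\quad f(w)=w^\alpha\quad\text{or}\quad f(w)=K_\D(w_1,t)(w')^{\alpha'},\ |t|\le\tfrac18 .
\end{equation}

We aim at a lower bound for $\kappa$. The proof of part (a) below adapts the argument of Remmert and Stein \cite{RS60} to multivalued maps.

\begin{lemma}\label{branches}
\begin{enumerate}[\rm(a)]
\item For each branch $\gamma$ there is a permutation $\sigma$ such that $\gamma_j$ depends only on $z_{\sigma(j)}$.
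\item For each $j$ there is a nonconstant finite Blaschke product $B_j$ such that $B_j(\gamma_j(z))=B_j(z_j)$ for all branches with $\sigma(j)=j$.
\item There is a nonconstant finite Blaschke product $b$ such that a germ of the form $(\delta(z_1),z')$ at a point of $X$ is a branch if and only if $b\circ\delta=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $\prod_{\gamma,j}(t-\gamma_j(z))$ extend holomorphically to $\D^n$. The largest modulus of a root is continuous and plurisubharmonic. It is less than $1$ on $X$, hence on $\D^n$ by the maximum principle. So the points $\gamma(z)$ stay in a compact subset of $\D^n$ when $z$ does. Applying this to $\gamma^{-1}$, we obtain
\begin{equation}\label{proper}
\max_{\gamma\in\Gamma_z}\prod_j(1-|\gamma_j(z)|^2)\to0\qquad\text{as }z\to\partial\D^n,\ z\in X .
\end{equation}

(a) We may assume $n\ge2$. Let $A_j(z,t)=\prod(t-g(z))$, where $g$ runs over the distinct germs among the $\gamma_j$. Let $D(z)$ be the product of the discriminants of $A_1,\dots,A_n$. It is bounded and holomorphic on $\D^n$, and $D\not\equiv0$.

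Restrict $z'$ to a compact subset of $\D^{n-1}$, and let $z\in X$ with $D(z)\neq0$. By Cauchy's estimates, $D(z_1,\cdot)$ has no zero on a ball of radius $c|D(z)|$ about $z'$, where $c$ depends only on $D$ and the compact set. On this ball $\gamma_j(z_1,\cdot)$ continues as a simple root of $A_j$, with values in $\D$. The Schwarz--Pick lemma gives
\[
|D(z)|\,|\partial_k\gamma_j(z)|\le C(1-|\gamma_j(z)|^2),\qquad k\ge2 .
\]
Fix $k_1,\dots,k_n\ge2$, and put $u_\gamma=D^n\prod_j\partial_{k_j}\gamma_j$. The elementary symmetric functions of the $u_\gamma$ extend holomorphically to $\D^n$. By \eqref{proper}, they tend to $0$ as $|z_1|\to1$. So they vanish identically, and every $u_\gamma$ is zero.

Since $k_1,\dots,k_n$ were arbitrary, some component of $\gamma$ depends on $z_1$ alone. The same holds for each variable, and no component is constant. This proves (a).

(b) Take $j=1$. Let $\Gamma'$ be either the family of branches with $\sigma(1)=1$ or the family of branches of the form $(\delta(z_1),z')$. Both families are closed under continuation, composition and inversion. Hence
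\[
B(z_1)=\prod_{\gamma\in\Gamma'_z}\gamma_1(z)
\]
defines a holomorphic map $B:\D\to\D$ with $B\circ\gamma_1=B$ for all $\gamma\in\Gamma'$.

For $k\ge2$, the coefficients of $\prod_{\gamma\in\Gamma'_z}(t-\gamma_k(z))$ do not depend on $z_1$. So if $z'\in\frac12\D^{n-1}$, these $\gamma_k(z)$ stay in a compact subset of $\D$. Now \eqref{proper} shows that $|B(z_1)|\to1$ as $|z_1|\to1$. Thus $B$ is a nonconstant finite Blaschke product. The first family gives $B_1$.

(c) Let $b$ be the product obtained from the second family. After a coordinatewise automorphism, we may assume $0\in X$. Suppose $b(\zeta)=0$, and take $z^\nu\in X$ tending to $(\zeta,0)$. Then $\gamma^\nu(z^\nu)\to0$ for suitable $\gamma^\nu\in\Gamma'_{z^\nu}$. Inverting these branches near the point $0\in X$, we find that $(\zeta,0)=\gamma(0)$ for some $\gamma\in\Gamma'_0$.

Only the identity in $\Gamma_0'$ fixes $0$, so $b$ has a simple zero at $0$. By invariance, all its zeros are simple. Therefore $\deg b=\#\Gamma'_0$. So the first components of the elements of $\Gamma'_z$ exhaust the germs of $b^{-1}\circ b$.
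\end{proof}

For a nonconstant Blaschke product $B$ of degree at most $d$, put
\[
B^\#(\zeta)=\frac{(1-|\zeta|^2)|B'(\zeta)|}{1-|B(\zeta)|^2}.
\]
We need two facts, which it suffices to check when $\zeta=B(\zeta)=0$.

First, $B^\#(\zeta)$ is the product of $\varrho(\zeta,t)$ over the remaining solutions $t$ of $B(t)=B(\zeta)$. So each of these solutions satisfies $\varrho(\zeta,t)\ge B^\#(\zeta)$.

Second, $B^\#(\zeta)\ge c(d,\epsilon)>0$ if $\Delta(\zeta,\epsilon)$ contains no critical point of $B$. Otherwise, a sequence of such products would converge locally uniformly to a nonconstant one with a critical point at $0$, contradicting Hurwitz's theorem. Since $B$ has fewer than $d$ critical points in $\D$, every disk $\Delta(\zeta,1/8)$ contains a point where $B^\#\ge c(d)$.

\begin{proposition}\label{lower}
There is $c>0$ such that, for all $\zeta\in\D$,
\begin{equation}\label{lowerbound}
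\sup_{z'\in\frac14\D^{n-1}}\kappa(\zeta,z')\ge c\,b^\#(\zeta)
\qquad\text{and}\qquad
\sup_{\Delta((\zeta,0),1/4)}\kappa\ge c .
\end{equation}
The same $c$ serves for all the coverings $\Phi\circ\varphi$ with $\varphi\in\Aut(\D^n)$.
\end{proposition}

\begin{proof}
The constants below depend only on $n$, on $m\ge\deg b$, and on the largest degree of the $B_j$. None of these changes when we compose with $\varphi$. By the last remark, the second inequality follows from the first. By continuity, we may assume that $(\zeta,z')\in X$ for almost every $z'$.

Let $j\ge2$ and $k\ne j$. The numbers $\gamma_j(z)$ with $\sigma(j)=k$ are the roots of a monic polynomial of degree at most $m$ whose coefficients depend only on $z_k$. Consider the set of $z'\in\frac14\D^{n-1}$ for which some $z_j$, $j\ge2$, lies within $\epsilon$ of one of these numbers or of a critical point of $B_j$. By Fubini's theorem, it has measure $O(\epsilon^2)$. Fix a small $\epsilon$, and choose $z=(\zeta,z')\in X$ with $z'\in\frac14\D^{n-1}$ outside this set.

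We claim that for $\gamma\in\Gamma_z$ and $j\ge2$, either the germ $\gamma_j$ is the $j$th coordinate function or $|\gamma_j(z)-z_j|\gtrsim1$. If $\sigma(j)\ne j$, this holds by the choice of $z$. If $\sigma(j)=j$, we use Lemma \ref{branches}(b) and the bound $B_j^\#(z_j)\gtrsim1$. They show that either $|\gamma_j(z)-z_j|\gtrsim1$ or $\gamma_j(z)=z_j$. In the latter case $\gamma_j$ is the coordinate function, because $B_j$ is injective near $z_j$.

Consequently, the polynomial
\[
\Pi(w')=\prod_{j\ge2}\ \prod_{\gamma:\ \gamma_j(z)\ne z_j}(w_j-\gamma_j(z))
\]
satisfies $|\Pi(z')|\gtrsim1$, and it vanishes at $\gamma(z)'$ unless $\gamma$ has the form $(\delta(z_1),z')$. Its degree and coefficients are bounded. Choose $|t|<1/8$ with $b^\#(t)\gtrsim1$, and put $f(w)=K_\D(w_1,t)\Pi(w')$. By Lemma \ref{branches}(c) and Bell's formula for $b$,
\[
\Ep f(z)=\Pi(z')\sum_\delta\delta'(\zeta)K_\D(\delta(\zeta),t)
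=\Pi(z')\,b'(\zeta)K_\D(b(\zeta),b(t))\overline{b'(t)} .
\]
We have $\pi(1-|\zeta|^2)(1-|t|^2)|K_\D(\zeta,t)|=1-\varrho(\zeta,t)^2$, and $b$ does not increase $\varrho$. Together with \eqref{test}, this gives
\[
\kappa(z)\gtrsim|\Ep f(z)|\gtrsim b^\#(\zeta)b^\#(t)|K_\D(\zeta,t)|\gtrsim b^\#(\zeta).\qedhere
\]
\end{proof}

\section{Main Theorem}\label{S:main}

From now on, $Q=J_\Psi=J_\C(\Phi\circ\Psi)$ is the Jacobian in half plane coordinates.

\begin{theorem}\label{main}
Let $\Phi:\D^n\to\Omega$ be any proper holomorphic map onto a bounded domain in $\C^n$. For $1<p<\infty$, $p\ne2$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Bp_\Omega$ is $L^p(\Omega)$-bounded.
\item $\Bp^+_\Omega$ is $L^p(\Omega)$-bounded.
\item In each variable, $(Q^*)^{2-p}\in A_p^+(\U)$, uniformly in the other variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Each statement is unchanged when $p$ is replaced by $q$, so let $p>2$. Clearly (ii) implies (i).

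\emph{(iii) implies (ii).} Apply Theorem \ref{BB} in each variable and use \eqref{covariance}. This shows that $\Bp^+_{\D^n}$ is bounded on $L^p(\D^n,(J^*)^{2-p})$. By Proposition \ref{weights}, $J$ is doubling.

Let $h\in L^p(\Omega)$ and $g=J\cdot h\circ\Phi$. We apply Lemma \ref{division} to $|J|$ and $|(\Bp_\Omega h)\circ\Phi|$. By \eqref{Bell}, and since $|K(\cdot,w)|\approx|K(z,w)|$ on $\Delta(z,4/5)$,
\[
J^*(z)\,|\Bp_\Omega h(\Phi(z))|\lesssim\sup_{\Delta(z,4/5)}|\Bp_{\D^n}g|\lesssim\Bp^+_{\D^n}|g|(z).
\]
The right side depends only on $|h|$. Multiplying $h$ by a unimodular function chosen for the given $z$, we may replace $|\Bp_\Omega h|$ by $\Bp^+_\Omega|h|$ on the left. Since $|J|\le J^*$,
\begin{equation}\label{sufficiency}
\|\Bp^+_\Omega h\|_p^p\lesssim\int_{\D^n}(\Bp^+_{\D^n}|g|)^p(J^*)^{2-p}\rmd V
\lesssim\int_{\D^n}|g|^p(J^*)^{2-p}\rmd V\le m\|h\|_p^p .
\end{equation}

\emph{(i) implies (iii).} This part of the proof is valid for every $Z$. We verify condition (b) of Proposition \ref{weights} for $F=J$. Given $\varphi$, replace $\Phi$ by $\Phi\circ\varphi$, and dilate $\Omega$ so that $J^*(0)=1$. The dilation changes neither $K_\Phi$ nor the norms of $\Bp_\Omega$. No constant below depends on $\varphi$.

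Let $h\in L^\infty(\Omega)$ and $f=J\cdot(\Bp_\Omega h)\circ\Phi\in H$. For $r=p$ and $r=q$,
\[
\int_{\D^n}|f|^r|J|^{2-r}\rmd V=m\|\Bp_\Omega h\|_r^r\lesssim\|h\|_r^r .
\]
We have $|J|^{2-p}\ge1$ on $\frac12\D^n$, and the functions $|f|^p$ and $|f|^q|J|^{2-q}$ are plurisubharmonic. Hence $|f|\lesssim\|h\|_p$ on $\frac14\D^n$, and $|f||J|^s\lesssim\|h\|_q$ on $\frac45\D^n$. For $w\notin Z$, the number $f(w)$ is the integral of $h$ against $J(w)K_\Omega(\Phi(w),\cdot)$. So duality and a change of variables give, for such $w$,
\begin{align}
\int_{\D^n}|K_\Phi(z,w)|^q|J(z)|^{2-q}\rmd V(z)&\lesssim1,&&w\in\tfrac14\D^n,\label{Kq}\\
|J(w)|^{p-2}\int_{\D^n}|K_\Phi(z,w)|^p|J(z)|^{2-p}\rmd V(z)&\lesssim1,&&w\in\tfrac45\D^n.\label{Kp}
\end{align}
We claim that
\begin{equation}\label{kappaint}
\int_{\D^n}\kappa^r|J|^{2-r}\rmd V\lesssim1\qquad\text{for }r=p\text{ and }r=q.
\end{equation}
For $r=q$, integrate \eqref{Kq} in $w$ and use $\kappa(z)^q\lesssim\av{|K_\Phi(z,\cdot)|^q}_{\frac14\D^n}$.

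Next, $\kappa\lesssim1$ on $\frac9{10}\D^n$, while $\sup_{\frac14\D^n}\kappa\gtrsim1$ by \eqref{lowerbound}. So Lemma \ref{division} applies to $v=\kappa^q$ and $g=|J|^{2-q}$ with radii $4/5$ and $9/10$. It yields $|J|\lesssim1$ on $\frac45\D^n$. Since $\varphi$ was arbitrary, $J$ is doubling.

We can therefore use Lemma \ref{division} in the variable $w$, with $v=|J|^{p-2}$:
\[
\kappa(z)^p\lesssim\int_{\frac45\D^n}|K_\Phi(z,w)|^p|J(w)|^{p-2}\rmd V(w).
\]
Together with \eqref{Kp}, this proves \eqref{kappaint} for $r=p$.

Finally, let $a=(\zeta,0)$ with $\zeta\in\D$. Since $\sup_{\Delta(a,1/4)}\kappa\gtrsim1$, we have
\[
J^*(a)^{2-r}\lesssim\av{\kappa^r|J|^{2-r}}_{\Delta(a,4/5)}\qquad\text{for }r=p\text{ and }r=q.
\]
For $r=p$, this follows from the sub-mean value inequality for $\kappa^p$, because $|J|^{2-p}\ge J^*(a)^{2-p}$ on $\Delta(a,1/2)$. For $r=q$, it is Lemma \ref{division} with $v=|J|^{2-q}$ and $g=\kappa^q$.

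Now integrate in $\zeta$. The volume of $\Delta(a,4/5)$ is comparable to $(1-|\zeta|)^2$, and the integral of $(1-|\zeta|)^{-2}$ over $\Delta(z_1,4/5)$ is bounded independently of $z_1$. By Fubini's theorem and \eqref{kappaint}, we get $\int_\D J^*(\zeta,0)^{2-r}\rmd A\lesssim1$. This is condition (b).
\end{proof}

\begin{remark}
With $|Q|$ in place of $Q^*$, (iii) is the sufficient condition used in \cite{CKY}. That condition is not necessary: for the map $w\mapsto w^2$ of $\D$ onto itself, it fails when $p\ge4$.
\end{remark}

\begin{corollary}\label{dichotomy}
In Theorem \ref{main}, the $p$ range of $\Omega$ is either $\{2\}$ or an open interval. It is an open interval if and only if $J$ is doubling, and this is equivalent to the volume estimate
\[
V\big(\Phi(\Delta(a,4/5))\big)\le C\,V\big(\Phi(\Delta(a,1/2))\big)\qquad\text{for all }a\in\D^n .
\]
\end{corollary}

\begin{proof}
By Proposition \ref{weights}, only the last equivalence needs proof. Note that $V(\Phi(E))\le\int_E|J|^2\rmd V\le mV(\Phi(E))$ for open $E$. If $J$ is doubling, the three circles theorem gives $J^*(a)\lesssim\sup_{\Delta(a,1/4)}|J|$. So $\sup_{\Delta(a,4/5)}|J|^2\lesssim\av{|J|^2}_{\Delta(a,1/2)}$, and the volume estimate follows. Conversely, the volume estimate gives $|J|\lesssim J^*(a)$ on $\Delta(a,3/5)$. Then $J^*\lesssim J^*(a)$ on $\Delta(a,1/7)$, and chaining shows that $J$ is doubling.
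\end{proof}

\section{Rational and Algebraic Coverings}\label{S:rational}

For $x+iy\in\U^n$, write $x+yz=(x_1+y_1z_1,\dots,x_n+y_nz_n)$. A \emph{rescaling} of $Q$ is a function $z\mapsto c\,Q(x+yz)$ with $c\in\C\setminus\{0\}$.

\begin{definition}
A real number $k$ is a \emph{tangent exponent} if some sequence of rescalings of $Q$ converges locally uniformly on $\U^n$ to $z_j^kF(z)$, for some $j$ and some $F\not\equiv0$ independent of $z_j$. Put
\[
N=N(\Phi)=\sup\{|k+1|:k\text{ is a tangent exponent}\}.
\]
\end{definition}

For $k\neq-1$, a primitive of $z_j^k$ opens the half plane into a sector of angle $|k+1|\pi$. So $N\pi$ measures the widest corner that the covering develops in one variable.

\begin{theorem}\label{exact}
Let $\Phi:\D^n\to\Omega$ be a proper holomorphic map onto a bounded domain in $\C^n$, and suppose that $J$ is an algebraic function. Then the tangent exponents form a finite set of rational numbers containing $0$. For $1<p<\infty$, each of $\Bp_\Omega$ and $\Bp_\Omega^+$ is $L^p(\Omega)$-bounded if and only if
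\[
\frac{2N}{N+1}<p<\frac{2N}{N-1}.
\]
If $J$ is rational, then $N$ is an integer. If its numerator and denominator have degree at most $d_0$ in each variable, then $N\le d_0+1$.
\end{theorem}

\begin{proof}
Let $p>2$. By Theorem \ref{main}, duality and interpolation, it suffices for the range to show that condition (c) of Proposition \ref{weights} holds if and only if $sN<1$. We use only that $Q\not\equiv0$ is holomorphic on $\U^n$ and satisfies
\begin{equation}\label{algebraic}
\sum_{l=0}^LP_l(z)Q(z)^l=0,
\end{equation}
where the $P_l$ are polynomials, not all zero, of degree at most $d$ in each variable. We argue in the first variable; the others are treated in the same way.

\emph{Step 1: $Q$ is doubling.} This is a Bernstein inequality for algebraic functions (compare \cite{RY97}). Let $\chi:\D^n\to\U^n$ be biholomorphic with $\chi(0)=a$. After clearing denominators, $Q\circ\chi$ satisfies an equation like \eqref{algebraic} with the same degree bounds. So for almost every $w$ in the unit torus, $g(t)=Q(\chi(tw))$ satisfies an irreducible polynomial equation of degree at most $\nu=nd$ in $t$. Then $g$ is constant or takes each value at most $\nu$ times.

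Cartwright's theorem \cite{Car35}, \cite[Chapter 2]{Hay94} states that a holomorphic function $g=\sum g_kt^k$ on $\D$ that takes each value at most $\nu$ times satisfies
\[
|g(t)|\le C_\nu\max_{k\le\nu}|g_k|\,(1-|t|)^{-2\nu}.
\]
By Cauchy's estimates, $|g(4/5)|\lesssim Q^*(a)$. The maximum principle finishes this step.

\emph{Step 2: the size of $Q^*$.} For $a=x+iy$, let $\|P\|_a$ be the largest modulus of a coefficient of the polynomial $z\mapsto P(x+yz)$. By equivalence of norms, the suprema of $|P_l|$ over $\Delta(a,1/2)$ and over $\Delta(a,4/5)$ are both comparable to $\|P_l\|_a$. Lemma \ref{division}, equation \eqref{algebraic} and Step 1 give
\[
\|P_l\|_aQ^*(a)^l\lesssim\sup_{\Delta(a,4/5)}|P_lQ^l|\lesssim\max_{l'\ne l}\|P_{l'}\|_aQ^*(a)^{l'} .
\]
Choose $l$ to maximize the left side. Then, for some $l'\ne l$ with $P_l,P_{l'}\not\equiv0$,
\begin{equation}\label{size}
\log Q^*(a)=\frac{\log\|P_l\|_a-\log\|P_{l'}\|_a}{l'-l}+O(1).
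\end{equation}

\emph{Step 3: vertical rays.} For $\xi\in\R$ and $a'=x'+iy'\in\U^{n-1}$, put
\[
u(t)=\log Q^*(\xi+ie^t,a'),\qquad t\in\R .
\]
All bounds in this step are uniform in $\xi$ and $a'$. Along the ray, each $\log\|P_l\|$ is the maximum of at most $d+1$ affine functions of $t$, with integer slopes between $0$ and $\deg_{z_1}P_l$. By \eqref{size}, the graph of $u$ lies in a bounded number of strips $|u-kt-c|\le C_0$, with slopes $k$ in the finite set
\[
\mathcal K=\Big\{\frac{j-j'}{l'-l}:\ l\ne l',\ 0\le j\le\deg_{z_1}P_l,\ 0\le j'\le\deg_{z_1}P_{l'}\Big\}.
\]
We claim that
\begin{equation}\label{pieces}
\begin{gathered}
\R\text{ splits into a bounded number of intervals, on each of which}\\
u(t)-kt\text{ has bounded oscillation for some }k\in\mathcal K.
\end{gathered}
\end{equation}
Indeed, two strips with different slopes meet over an interval of bounded length, and there $u$ has bounded oscillation by Step 1. Over each complementary interval, the graph is connected, so it stays in strips of a single slope $k$. There $u-kt$ ranges over a connected subset of the union of a bounded number of intervals of length $2C_0$. This proves \eqref{pieces}.

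Now expand $P_l(\zeta,x'+y'z')=\sum_{\alpha}p_{l,\alpha}(\zeta)(z')^{\alpha}$. Let $S=S(a')\subset\C$ be the set of zeros of those $p_{l,\alpha}$ that are not identically zero. Its cardinality is bounded. If $\eta\le\dist(\xi,S)$, factoring $p_{l,\alpha}$ gives $|p_{l,\alpha}^{(j)}(\xi)|\eta^j/j!\le2^d|p_{l,\alpha}(\xi)|$. So each $\log\|P_l\|$ has bounded oscillation on this part of the ray. By \eqref{size} and connectedness,
\begin{equation}\label{flat}
u\text{ has bounded oscillation on }\{t:e^t\le\dist(\xi,S)\}.
\end{equation}

\emph{Step 4: the tangent exponents.} Call $k\in\R$ \emph{persistent} if there is $C$ such that, as $\xi$ and $a'$ vary, $u-kt$ has oscillation at most $C$ on arbitrarily long intervals. We show that $k$ is persistent if and only if it is a tangent exponent with $j=1$.

Local maxima commute with rescaling and with locally uniform limits. Also, $(z_1^kF)^*(ie^t,a')$ is a constant multiple of $e^{kt}$. So tangent exponents are persistent.

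Conversely, let $k$ be persistent. Take intervals as in the definition, with lengths tending to infinity and midpoints $t_\nu$. Let $x^\nu+iy^\nu=(\xi_\nu+ie^{t_\nu},a'_\nu)$. By Step 1, the rescalings $Q(x^\nu+y^\nu z)/Q^*(x^\nu+iy^\nu)$ form a normal family. Any limit $G$ is doubling and satisfies
\[
G^*(i\eta,i,\dots,i)\approx\eta^k\qquad\text{for all }\eta>0 .
\]
It is also algebraic: rescale \eqref{algebraic}, normalize the largest coefficient to have modulus $1$, and pass to a subsequence.

By the displayed estimate and doubling, $\eta^{-k}G(\eta z_1,z')$ converges to some $G_0\not\equiv0$ along a sequence $\eta\to0$. For almost every $z'$, the function $G(\cdot,z')$ is algebraic, so it has a Puiseux expansion at $0$. This forces $G_0(\cdot,z')$ to be a constant multiple of $z_1^k$. Hence $G_0=z_1^kF(z')$. By a diagonal argument, $G_0$ is a limit of rescalings of $Q$, so $k$ is a tangent exponent.

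By \eqref{pieces}, every persistent $k$ lies in $\mathcal K$. By \eqref{flat}, $0$ is persistent. If $J$ is rational with degrees at most $d_0$, then $Q=-P_0/P_1$, where $P_0$ and $P_1$ have degrees at most $d_0$ and $d_0+2$ in each variable. In that case $\mathcal K$ consists of integers in $[-d_0-2,d_0]$. This proves all the assertions about $N$.

\emph{Step 5: (c) implies $sN<1$.} Condition (c) holds for all rescalings with the same constant. By Fatou's lemma, it holds for each limit $z_1^kF$. So $|\zeta|^{k(2-p)}$ and $|\zeta|^{k(2-q)}$ are integrable on $T(0,1)$. Now
\begin{equation}\label{arith}
k(2-p)>-2\iff s(k+1)<1,\qquad k(2-q)>-2\iff s(k+1)>-1 .
\end{equation}
Hence $s|k+1|<1$ for each of the finitely many tangent exponents.

\emph{Step 6: $sN<1$ implies (c).} By Step 4, the intervals in \eqref{pieces} whose slope lies outside $[-N-1,N-1]$ have bounded length. Adding the increments of $u$, we get
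\begin{equation}\label{ray}
\Big(\frac\eta R\Big)^{N-1}\lesssim\frac{Q^*(\xi+i\eta,a')}{Q^*(\xi+iR,a')}\lesssim\Big(\frac\eta R\Big)^{-N-1},\qquad0<\eta\le R .
\end{equation}
Let $\zeta=\xi+i\eta\in T(x,R)$, and put
\[
\eta_1=\min\{R,\max(\eta,\dist(\xi,S))\},\qquad\tau(\zeta)=\min\{1,\dist(\zeta,S)/R\}.
\]
Then $\eta_1/R\ge\tau(\zeta)/2$. By \eqref{flat}, $Q^*(\zeta,a')\approx Q^*(\xi+i\eta_1,a')$. By Step 1, $Q^*(\xi+iR,a')\approx Q^*(x+iR,a')$. So \eqref{ray}, applied at the height $\eta_1$, gives
\[
\tau(\zeta)^{N-1}\lesssim\frac{Q^*(\zeta,a')}{Q^*(x+iR,a')}\lesssim\tau(\zeta)^{-N-1}.
\]
Since $S$ has bounded cardinality, $\av{\tau^{-\lambda}}_{T(x,R)}\lesssim1$ for each $\lambda<2$. By \eqref{arith}, both $\lambda=(N-1)(p-2)$ and $\lambda=(N+1)(2-q)$ are less than $2$. This proves (c).
\end{proof}

\section{Application to Symmetrized Polydisks}\label{S:sym}

The elementary symmetric polynomials define a proper map of $\D^n$ onto the symmetrized polydisk $\mathbb G^n$. As computed in \cite[\S4]{CKY},
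\[
J(w)=\prod_{j<k}(w_j-w_k),\qquad Q(z)=c\,\frac{\prod_{j<k}(z_j-z_k)}{\prod_j(i+z_j)^{n+1}} .
\]
The degree bound in Theorem \ref{exact} gives $N\le n$. Rescale with $x=0$ and $y=(\epsilon,\epsilon^2,\dots,\epsilon^2)$. As $\epsilon\to0$, we obtain the limit $z_1^{n-1}\prod_{2\le j<k}(z_j-z_k)$. So $N=n$, and the degree bound is attained. We recover the following result of \cite{CJY,HW}.

\begin{corollary}
The $p$ range of $\mathbb G^n$ is $\big(\frac{2n}{n+1},\frac{2n}{n-1}\big)$.
\end{corollary}

\begin{remark}
Hartogs domains of the kind used in \cite{Zey13} show that all the values of $N$ allowed by Theorem \ref{exact} occur in $\C^2$. For rational $\lambda\ge0$, let $\Phi(w)=(w_1,(1-w_1)^\lambda w_2)$. Then
\[
Q^*\approx|Q|\approx|z_1|^\lambda|z_1+i|^{-\lambda-2}|z_2+i|^{-2}.
\]
By Step 4, the tangent exponents are $0$, $\lambda$ and $-2$, so $N=\lambda+1$.

The degenerate case of Corollary \ref{dichotomy} occurs as well. Let $\Phi(w)=(w_1,w_2e^{(w_1+1)/(w_1-1)})$ and $a=(\frac{t-1}{t+1},0)$ with $t>0$. Then $J^*(a)=e^{-t/3}$, while $\sup_{\Delta(a,4/5)}|J|=e^{-t/9}$. So the $p$ range of $\Phi(\D^2)$ is $\{2\}$.
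\end{remark}

\section{Application to Hartogs Triangles}\label{S:hartogs}

The rational Hartogs triangles are covered by $\D\times(\D\setminus\{0\})$. We therefore return to a proper holomorphic map $\Phi:\D^n\setminus Z\to\Omega$ as in \S\ref{S:cover}. Elements of $H$ need no longer be divisible by $J$, and one more condition appears. Put $\theta(z)=(K_\Phi(z,z)/K(z,z))^{1/2}$. Replacing $\Phi$ by $\Phi\circ\varphi$ replaces $\theta$ by $\theta\circ\varphi$.

\begin{theorem}\label{deleted}
Let $p>2$. Each of $\Bp_\Omega$ and $\Bp^+_\Omega$ is $L^p(\Omega)$-bounded if and only if condition {\rm(iii)} of Theorem \ref{main} holds and
\begin{equation}\label{local}
\av{\theta^p|J|^{2-p}}_{\Delta(a,1/2)}\lesssim J^*(a)^{2-p}\qquad\text{uniformly in }a\in\D^n .
\end{equation}
\end{theorem}

\begin{proof}
We first show that, with a constant depending only on $n$ and $m$,
\begin{equation}\label{interp}
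|f(z)|\lesssim\kappa(z)\sup_{\frac45\D^n}|f|\qquad\text{for }f\in H,\ z\in\tfrac12\D^n .
\end{equation}
By continuity, we may assume $z\in X$. Choose $r\in(3/5,4/5)$ at distance $\gtrsim1$ from all the numbers $|\gamma_j(z)|$. Let $A_j(t)=\prod_{\gamma\in\Gamma_z}(t-\gamma_j(z))$, and form the Hermite interpolation polynomial
\[
P(w)=\frac1{(2\pi i)^n}\int_{|t_1|=\dots=|t_n|=r}f(t)\prod_j\frac{A_j(t_j)-A_j(w_j)}{A_j(t_j)(t_j-w_j)}\rmd t .
\]
It has degree less than $m$ in each variable, and its coefficients are $\lesssim\sup_{\frac45\D^n}|f|$. By Cauchy's formula, $P(\gamma(z))$ equals $f(\gamma(z))$ if $\gamma(z)\in r\D^n$, and equals $0$ otherwise. Since $J_\C\gamma\cdot f\circ\gamma=f$, the number $\Ep P(z)$ is a positive integer multiple of $f(z)$. So \eqref{test} gives \eqref{interp}.

Suppose that $\Bp_\Omega$ is bounded. The proof of Theorem \ref{main} gives (iii) and \eqref{kappaint}. Apply \eqref{interp} to $f=K_\Phi(\cdot,z)$, which is $\lesssim K_\Phi(z,z)^{1/2}$ on $\frac45\D^n$. This gives $\theta\lesssim\kappa$ on $\frac12\D^n$. So \eqref{kappaint}, for $\Phi\circ\varphi$ with $\varphi(0)=a$, implies \eqref{local}.

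Conversely, assume (iii) and \eqref{local}. The Cauchy--Schwarz inequality gives $\kappa(0)\lesssim\theta(0)$. Applying \eqref{interp} at $0$ to every $\Phi\circ\varphi$, we get $|f(z)|\lesssim\theta(z)\sup_{\Delta(z,4/5)}|f|$ for all $f\in H$ and $z\in\D^n$. As in Theorem \ref{main}, with $g=J\cdot h\circ\Phi$, it follows that
\[
|J|\cdot(\Bp_\Omega^+|h|)\circ\Phi\lesssim\theta\,\Bp^+_{\D^n}|g| .
\]
Both $\Bp^+_{\D^n}|g|$ and $J^*$ are comparable to constants on each $\Delta(a,1/2)$. Cover $\D^n$ by such polydisks with bounded overlap. Then \eqref{local} gives the first inequality in \eqref{sufficiency}, and the others are unchanged.
\end{proof}

Condition \eqref{local} can be evaluated on every product of disks and punctured disks. Let $Z=\bigcup_{j\in I}\{z_j=0\}$. For $j\in I$, let $\beta_j$ be the order of vanishing of $J$ along $\{z_j=0\}$. Let $e_j$ be the largest integer such that $\Phi$ depends on $z_j$ only through $z_j^{e_j}$. Put
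\[
N_j=(\beta_j+1)/e_j .
\]
In the Taylor series of any $f\in H$, all the exponents of $z_j$ are congruent to $-1$ modulo $e_j$. Since $J\in H$, each $N_j$ is a positive integer.

\begin{corollary}\label{punctured}
For this $Z$ and $p>2$, $\Bp_\Omega$ is $L^p(\Omega)$-bounded if and only if {\rm(iii)} holds and $sN_j<1$ for all $j\in I$. If $J$ is algebraic, the $p$ range is \eqref{range} with $N$ equal to the largest of $N(\Phi)$ and the $N_j$. If $J$ is rational, this is an integer.
\end{corollary}

\begin{proof}
Assume (iii), so that $J$ is doubling. Put $\ell_j=\beta_j+1-e_j$ for $j\in I$, and $\ell_j=\beta_j=0$ otherwise. Then $sN_j<1$ is equivalent to $2\beta_j-p\ell_j>-2$. We show that these inequalities together are equivalent to \eqref{local}.

Let $f\in H$ with $\|f\|_2\le1$. The function $f/J$ is holomorphic off $Z$, and $f$ vanishes to order at least $e_j-1$ on $\{z_j=0\}$. So $z^\ell f/J$ is holomorphic on $\D^n$. Lemma \ref{division} with $v=|J|$ gives $J^*|z^\ell f/J|\lesssim K(z,z)^{1/2}$. Taking the supremum over $f$, we get $\theta\lesssim|z^{-\ell}||J|/J^*$. The same lemma with $v=|z^\beta|$ gives $|J|\lesssim|z^\beta|J^*$, because $\sup_{\Delta(a,1/2)}|z_j|\ge1/2$. Therefore
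\[
\theta^p|J|^{2-p}\lesssim(J^*)^{2-p}\prod_{j\in I}|z_j|^{2\beta_j-p\ell_j}.
\]
So \eqref{local} holds when all the exponents exceed $-2$.

For the converse, say $1\in I$. By Lemma \ref{branches}(c) and continuity, $\Phi(\zeta,z')=\Phi(t,z')$ whenever $b(\zeta)=b(t)$. Properness gives $\Phi(Z)\subset\partial\Omega$, so $b^{-1}(b(0))=\{0\}$. Thus $b$ is a power of $\zeta$ followed by an automorphism, and by Lemma \ref{branches}(c) the power is $e_1$. Hence $b^\#(\zeta)\approx|\zeta|^{e_1-1}$ near $0$.

By the first inequality in \eqref{lowerbound} and the Schwarz lemma, some $f=K_\Phi(\cdot,w)$ vanishes to order exactly $e_1-1$ on $\{z_1=0\}$. Near a generic point of that hyperplane,
\[
\theta^p|J|^{2-p}\gtrsim|f|^p|J|^{2-p}\approx|z_1|^{2\beta_1-p\ell_1}.
\]
So \eqref{local} forces $2\beta_1-p\ell_1>-2$.

The remaining assertions follow from the proof of Theorem \ref{exact}, which shows for any algebraic $Q$ that (iii) is equivalent to $sN(\Phi)<1$.
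\end{proof}

\begin{remark}
Suppose that $\Phi_i(w)=\prod_jw_j^{a_{ij}}$ is a monomial map. Then $J^*\approx1$, so (iii) holds for all $p$, just as for the identity map. Moreover $N_j=\sum_ia_{ij}/\gcd_i(a_{ij})$. This gives back the range for monomial polyhedra found in \cite{BCEM}. In particular, for coprime $k$ and $l$, the triangle $\{|z_1|^{k/l}<|z_2|<1\}$ is covered by $(w_1w_2^l,w_2^k)$. Its $p$ range is \eqref{range} with $N=k+l$, as proved in \cite{EM17}.
\end{remark}

\section{Concluding Remarks}

Intervals of the form \eqref{range} with integer $N$ had been found separately for symmetrized polydisks and for monomial polyhedra. By Theorem \ref{exact} and Corollary \ref{punctured}, no other range occurs for a domain that is rationally covered by a product of disks and punctured disks. We have not evaluated the local condition \eqref{local} in closed form for other sets $Z$, and we have not studied weak type estimates at the endpoints.

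\begin{thebibliography}{BCEM22}

\bibitem[APR19]{APR19}
A.~Aleman, S.~Pott, and M.~C. Reguera.
Characterizations of a limiting class $B_\infty$ of B\'ekoll\'e--Bonami weights.
{\em Rev. Mat. Iberoam.}, 35:1677--1692, 2019.

\bibitem[BB78]{BB78}
D.~B\'ekoll\'e and A.~Bonami.
In\'egalit\'es \`a poids pour le noyau de Bergman.
{\em C. R. Acad. Sci. Paris S\'er. A-B}, 286:A775--A778, 1978.

\bibitem[BCEM22]{BCEM}
C.~Bender, D.~Chakrabarti, L.~Edholm, and M.~Mainkar.
$L^p$-regularity of the Bergman projection on quotient domains.
{\em Canad. J. Math.}, 74, 2022. arXiv:2004.02598.

\bibitem[Bel81]{Bel81}
S.~R. Bell.
Proper holomorphic mappings and the Bergman projection.
{\em Duke Math. J.}, 48:167--175, 1981.

\bibitem[Bel82]{Bel82}
S.~R. Bell.
The Bergman kernel function and proper holomorphic mappings.
{\em Trans. Amer. Math. Soc.}, 270:685--691, 1982.

\bibitem[Car35]{Car35}
M.~L. Cartwright.
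Some inequalities in the theory of functions.
{\em Math. Ann.}, 111:98--118, 1935.

\bibitem[CJY23]{CJY}
L.~Chen, M.~Jin, and Y.~Yuan.
Bergman projection on the symmetrized bidisk.
{\em J. Geom. Anal.}, 33, 2023. arXiv:2004.02785.

\bibitem[CKY20]{CKY}
L.~Chen, S.~G. Krantz, and Y.~Yuan.
$L^p$ regularity of the Bergman projection on domains covered by the polydisk.
{\em J. Funct. Anal.}, 279, 2020. arXiv:1903.10497.

\bibitem[CM26]{CM}
D.~Chakrabarti and A.~Monguzzi.
The $L^p$-regularity problem for the Bergman projection of two-dimensional Rudin ball quotients.
arXiv:2601.23074, 2026.

\bibitem[DM22]{DM}
G.~M. Dall'Ara and A.~Monguzzi.
Nonabelian ramified coverings and $L^p$-boundedness of Bergman projections in $\C^2$.
arXiv:2205.11118, 2022.

\bibitem[EM17]{EM17}
L.~D. Edholm and J.~D. McNeal.
Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes.
{\em J. Geom. Anal.}, 27:2658--2683, 2017.

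\bibitem[Hay94]{Hay94}
W.~K. Hayman.
{\em Multivalent Functions}, second edition.
Cambridge University Press, 1994.

\bibitem[Hed02]{Hed02}
H.~Hedenmalm.
The dual of a Bergman space on simply connected domains.
{\em J. Anal. Math.}, 88:311--335, 2002.

\bibitem[HW23]{HW}
Z.~Huo and B.~D. Wick.
$L^p$ regularity of the Bergman projection on the symmetrized polydisc.
arXiv:2303.10002, 2023.

\bibitem[LS04]{LS04}
L.~Lanzani and E.~M. Stein.
Szeg\"o and Bergman projections on non-smooth planar domains.
{\em J. Geom. Anal.}, 14:63--86, 2004.

\bibitem[PR13]{PR13}
S.~Pott and M.~C. Reguera.
Sharp B\'ekoll\'e estimates for the Bergman projection.
{\em J. Funct. Anal.}, 265:3233--3244, 2013.

\bibitem[PS77]{PS77}
D.~H. Phong and E.~M. Stein.
Estimates for the Bergman and Szeg\"o projections on strongly pseudo-convex domains.
{\em Duke Math. J.}, 44:695--704, 1977.

\bibitem[RS60]{RS60}
R.~Remmert and K.~Stein.
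Eigentliche holomorphe Abbildungen.
{\em Math. Z.}, 73:159--189, 1960.

\bibitem[Rud80]{Rud80}
W.~Rudin.
{\em Function Theory in the Unit Ball of $\C^n$}.
Springer, 1980.

\bibitem[RY97]{RY97}
N.~Roytwarf and Y.~Yomdin.
Bernstein classes.
{\em Ann. Inst. Fourier}, 47:825--858, 1997.

\bibitem[Zey13]{Zey13}
Y.~E. Zeytuncu.
$L^p$ regularity of weighted Bergman projections.
{\em Trans. Amer. Math. Soc.}, 365:2959--2976, 2013.

\end{thebibliography}
\end{document}
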